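\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\qand}{\quad \textrm{and} \quad}
\DeclareMathOperator{\Ent}{Ent}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}

\title{Kud\={o}-continuity of entropy functionals via convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

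\begin{abstract}
Bj\"orklund, Hartman and Oppelmayer proved that entropy functionals are lower and upper
semi-continuous under asymptotic second order stochastic domination. We obtain both halves of
their theorem from a single comparison between a convex function and an inscribed polygon.
The argument uses no integral representation of the entropy, and it applies to every continuous
convex function. As a consequence, the entropy functional attached to a probability density is
Kud\={o}-continuous exactly when the density has finite entropy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The aim of the paper}

A sequence of $\sigma$-algebras which is not monotone may have no strongly convergent
sub-sequence. It does have upper and lower limits in the sense of Kud\={o} \cite{Kudo}, and
Bj\"orklund, Hartman and Oppelmayer \cite{BHO} showed that the entropies at these two limits
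bound the limiting values of the entropy along the sequence. They derived this from their main
theorem \cite[Theorem 1.2]{BHO}, which concerns sequences of probability densities, and they
applied it to the Furstenberg entropy of boundaries of random walks. (The same authors treat
conditional entropies in the later article \cite{BHO2}. Our numbering and our comparisons refer
only to \cite{BHO}.)

We give here a short proof of that theorem, under weaker assumptions. The point is that for a
convex polygon the conclusion is just a finite positive combination of the hypotheses, and that
one well-chosen polygon controls the entropy from both sides. The passage from the functions
$u \mapsto \max(u-t,0)$ to general convex functions by way of polygons is a classical device,
associated with Hardy, Littlewood and P\'olya \cite{HLP} and with Karamata \cite{Kar}. What we
add is the observation that a truncated form of it settles the asymptotic problem as well.

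\subsection{Entropy functionals and one-sided limits of densities}

Fix a probability space $(X,\cB_X,\xi)$, and let $\cP$ be the set of measurable functions
$f : X \ra [0,\infty)$ of integral one. For $f \in \cP$ and $t \geq 0$, put
\begin{equation}
\label{alpha}
\alpha_f(t) = \int_t^\infty \xi(\{f \geq \tau\}) \, d\tau = \int_X (f-t)_+ \, d\xi,
\end{equation}
where $u_+ = \max(u,0)$. The second equality is the layer-cake formula for $(f-t)_+$.

\begin{definition}[Upper and lower limits \cite{BHO}]
A density $f \in \cP$ is a \emph{lower limit} of a sequence $(f_n)$ in $\cP$ if
$\alpha_f(t) \leq \varliminf_n \alpha_{f_n}(t)$ for all $t \geq 0$. It is an \emph{upper limit}
of $(f_n)$ if $\varlimsup_n \alpha_{f_n}(t) \leq \alpha_f(t)$ for all $t \geq 0$.
\end{definition}

Let $\Phi : [0,\infty) \ra \bR$ be continuous and convex, with $\Phi(1) = 0$. The
\emph{$\Phi$-entropy} of $f \in \cP$ is
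\[
\Ent_\xi^\Phi(f) = \int_X \Phi(f) \, d\xi \in [0,\infty].
\]
Subtracting from $\Phi$ a supporting line $u \mapsto s(u-1)$ changes neither $\Ent^\Phi_\xi$
nor, when it exists, $\Phi''$. We may therefore \emph{assume throughout that $\Phi \geq 0$}.
For instance, the standard entropy is obtained from $\Phi(u) = u \log u - u + 1$.

The following theorem is proved in Section \ref{sec:main}.

\begin{theorem}
\label{thm_main}
Let $f, f_1, f_2, \ldots$ belong to $\cP$.
\begin{enumerate}
\item If $f$ is a lower limit of $(f_n)$, then
\[
\Ent_\xi^\Phi(f) \leq \varliminf_n \Ent_\xi^\Phi(f_n).
\]
\item If $f$ is an upper limit of $(f_n)$, and
\begin{equation}
\label{tail}
T(R) := \sup_n \int_{\{f_n > R\}} \Phi(f_n) \, d\xi \ra 0 \quad \textrm{as $R \ra \infty$},
\end{equation}
then
\[
\varlimsup_n \Ent_\xi^\Phi(f_n) \leq \Ent_\xi^\Phi(f).
\]
\end{enumerate}
Condition \eqref{tail} holds whenever $\Phi$ is $C^2$ on $(0,\infty)$ and, for some $\beta > 0$,
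\begin{equation}
\label{moment}
\int_1^\infty t^{-\beta} \, \Phi''(t) \, dt < \infty \qand
\sup_n \int_X f_n^{1+\beta} \, d\xi < \infty.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{BHO}, where (ii) is proved under \eqref{moment}. There, both
parts also require that $\Phi$ be $C^2$ on $(0,\infty)$, that it satisfy conditions at the origin
and on the sign of $\Phi'$, and that $g = f$ and $g = f_n$ satisfy $\Phi(g) \in L^1(X,\xi)$ and
$\alpha_g(t)\Phi'(t) \ra 0$ as $t \ra \infty$. Continuity of $\Phi$ at $0$ is a tacit assumption
in \cite{BHO}, invoked at the start of the proof; see Remark \ref{rem_origin} below.
\end{remark}

\begin{remark}
The proof in \cite[Section 4]{BHO} first expresses the entropy through the distribution function,
by a change of variables on each of the two intervals where $\Phi$ is monotone. It then integrates
by parts above a cut-off $\delta$, estimates the error while carrying along the possibly divergent
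term $\Phi'(\delta)$, and applies Fatou's Lemma twice. One can shorten this by using the known
representation of $\Phi$-divergences as mixtures of elementary ones (see \cite{OV,LV},
\cite[Proposition 3]{SV} and \cite[Section III]{HMT}), which for $\Phi$ of class $C^2$ reads
\[
\Ent_\xi^\Phi(f) = \int_0^\infty \big(\alpha_f(t) - (1-t)_+\big) \, \Phi''(t) \, dt.
\]
That route still needs Taylor's formula up to the endpoint $0$, an exchange of integrals,
Fatou's Lemma and, for (ii), a majorant which is integrable both at $0$ and at $\infty$.
In our proof a finite sum takes the place of the integral, so these steps disappear.
Derivatives of $\Phi$ occur only when we check that \eqref{moment} implies \eqref{tail}.
\end{remark}

\subsection{Kud\={o}-continuity}

We write $\bE_\cA$ for the conditional expectation with respect to a sub-$\sigma$-algebra
$\cA \subset \cB_X$. Given $\rho \in \cP$, set
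\[
H_\rho^\Phi(\cA) = \Ent_\xi^\Phi(\bE_\cA(\rho)).
\]

\begin{definition}[Kud\={o}-limits \cite{Kudo,BHO}]
A sub-$\sigma$-algebra $\cA$ is a \emph{lower Kud\={o}-limit} of a sequence $(\cA_n)$ of
sub-$\sigma$-algebras if $\|\bE_\cA(\phi)\|_1 \leq \varliminf_n \|\bE_{\cA_n}(\phi)\|_1$ for all
$\phi \in L^1(X,\xi)$. It is an \emph{upper Kud\={o}-limit} of $(\cA_n)$ if
$\varlimsup_n \|\bE_{\cA_n}(\phi)\|_1 \leq \|\bE_\cA(\phi)\|_1$ for all such $\phi$.
\end{definition}

In Section \ref{sec:kudo} we deduce the next result from Theorem \ref{thm_main}.

\begin{theorem}
\label{thm_kudo}
Let $\rho \in \cP$, and let $\cA, \cA_1, \cA_2, \ldots$ be sub-$\sigma$-algebras of $\cB_X$.
\begin{enumerate}
\item If $\cA$ is a lower Kud\={o}-limit of $(\cA_n)$, then
$H_\rho^\Phi(\cA) \leq \varliminf_n H_\rho^\Phi(\cA_n)$.
\item If $\cA$ is an upper Kud\={o}-limit of $(\cA_n)$ and $\Ent_\xi^\Phi(\rho) < \infty$, then
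$\varlimsup_n H_\rho^\Phi(\cA_n) \leq H_\rho^\Phi(\cA)$.
\end{enumerate}
\end{theorem}

Suppose now, as in \cite{BHO}, that $L^1(X,\xi)$ is separable. Modulo null sets, every sequence
$(\cA_n)$ has a largest lower Kud\={o}-limit $\cA^-$ and a smallest upper Kud\={o}-limit $\cA^+$
\cite[Theorems 3.2 and 3.3]{Kudo}. A $[0,\infty]$-valued function $F$ of sub-$\sigma$-algebras
is called \emph{Kud\={o}-continuous} if
\[
F(\cA^-) \leq \varliminf_n F(\cA_n) \qand \varlimsup_n F(\cA_n) \leq F(\cA^+)
\]
for every sequence $(\cA_n)$.

\begin{corollary}
\label{cor_kudo}
Let $\rho \in \cP$. Then $H_\rho^\Phi$ is Kud\={o}-continuous if and only if
$\Ent_\xi^\Phi(\rho) < \infty$.
\end{corollary}

\begin{remark}
These statements contain \cite[Theorem 1.8 and Corollary 1.10]{BHO}, once the misprint ``lower''
in part (ii) of that theorem is read as ``upper''. The upper bound there assumes, besides finite
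entropy, that $\rho \in L^{1+\beta}(X,\xi)$ for some $\beta > 0$ with
$\int_1^\infty t^{-\beta}\Phi''(t) \, dt < \infty$.
\end{remark}

\section{Preliminaries on convex polygons}

By a \emph{convex polygon} we mean a function on $[0,\infty)$ of the form
\begin{equation}
\label{polygon}
p(u) = a + bu + \sum_{j=1}^m c_j \, (u - t_j)_+,
\quad \textrm{with $a,b \in \bR$ and $c_j, t_j \geq 0$}.
\end{equation}

\begin{lemma}
\label{lemma_polygon}
Let $p$ be a convex polygon, and put $I_p(g) = \int_X p(g) \, d\xi$ for $g \in \cP$.
If $f$ is a lower limit of $(f_n)$, then $I_p(f) \leq \varliminf_n I_p(f_n)$.
If $f$ is an upper limit of $(f_n)$, then $\varlimsup_n I_p(f_n) \leq I_p(f)$.
\end{lemma}

\begin{proof}
By \eqref{alpha}, we have $I_p(g) = a + b + \sum_{j} c_j \, \alpha_g(t_j)$. The sum is finite and
the $c_j$ are non-negative, so both claims follow from the definitions.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}
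\label{sec:main}

Both parts of the theorem come from the following comparison.

\begin{proposition}
\label{prop_sandwich}
For every $R > 1$, there is a convex polygon $p$ such that
\[
\Phi \, \chi_{[0,R]} \leq p \leq \Phi + \frac{1}{R} \quad \textrm{on $[0,\infty)$}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_main} assuming Proposition \ref{prop_sandwich}]
Fix $R > 1$ and let $p$ be as in the proposition. If $f$ is a lower limit of $(f_n)$, then
Lemma \ref{lemma_polygon} gives
\[
\int_{\{f \leq R\}} \Phi(f) \, d\xi \leq I_p(f) \leq \varliminf_n I_p(f_n)
\leq \varliminf_n \Ent_\xi^\Phi(f_n) + \frac{1}{R}.
\]
If $f$ is an upper limit of $(f_n)$, the same lemma gives
\[
\varlimsup_n \Ent_\xi^\Phi(f_n) \leq \varlimsup_n I_p(f_n) + T(R) \leq I_p(f) + T(R)
\leq \Ent_\xi^\Phi(f) + \frac{1}{R} + T(R).
\]
Let $R \ra \infty$. The first chain yields (i) by monotone convergence, and the second yields (ii).

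Finally, assume \eqref{moment}. Since $\Phi$ is convex and $\Phi(1) = \Phi'(1) = 0$, we have for
$u > R > 1$,
\[
\Phi(u) \leq u \int_1^u \Phi''(t) \, dt \leq \eps(R) \, u^{1+\beta},
\quad \textrm{where} \quad
\eps(R) = \int_1^\infty \frac{\Phi''(t)}{\max(R,t)^{\beta}} \, dt.
\]
Thus $T(R) \leq \eps(R) \sup_n \int_X f_n^{1+\beta} \, d\xi$, and $\eps(R) \ra 0$ by dominated
convergence. This is \eqref{tail}.
\end{proof}

\subsection{Proof of Proposition \ref{prop_sandwich}}

By uniform continuity, there are points $0 = t_0 < \cdots < t_{m+1} = R$, with $t_m \geq 1$, such
that $\Phi$ oscillates by at most $1/R$ on each $[t_j,t_{j+1}]$. Let $p$ interpolate $\Phi$ linearly
between these points, and prolong the last chord beyond $R$. The slopes $s_0, \ldots, s_m$ of the
chords are non-decreasing by convexity, so $p$ has the form \eqref{polygon}, with $a = \Phi(0)$,
$b = s_0$ and $c_j = s_j - s_{j-1}$.

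A convex function lies below each of its chords and above the prolongation of that chord. Hence
$\Phi \leq p \leq \Phi + 1/R$ on $[0,R]$, and $p \leq \Phi$ on $(R,\infty)$. Moreover, $s_m \geq 0$
because $\Phi$ attains its minimum at $1 \leq t_m$, whence $p \geq \Phi(R) \geq 0$ on $(R,\infty)$.
\qed

\begin{remark}
\label{rem_origin}
This remark only serves to account for the continuity assumption. A convex function on
$[0,\infty)$ may have a jump $J = \Phi(0) - \Phi(0^+) > 0$ at the origin, and then (i) is false.
Indeed, if $\xi(A) = 1/2$, then $f = 2\chi_A$ is a lower limit of $f_n = (1-1/n)f + 1/n$, while
$\Ent_\xi^\Phi(f) - \Ent_\xi^\Phi(f_n) \ra J/2$. Part (ii) does survive a jump. To see this, apply it
to the continuous function $\Phi - J\chi_{\{0\}}$, and note that Lemma \ref{lemma_polygon}, for the
convex polygon $p(u) = (1-u/t)_+$, gives
\[
\varlimsup_n \xi(\{f_n = 0\}) \leq \int_X (1-f/t)_+ \, d\xi \ra \xi(\{f = 0\})
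\quad \textrm{as $t \ra 0^+$}.
\]
\end{remark}

\section{Proofs of Theorem \ref{thm_kudo} and Corollary \ref{cor_kudo}}
\label{sec:kudo}

\subsection{Proof of Theorem \ref{thm_kudo}}

Put $f = \bE_\cA(\rho)$ and $f_n = \bE_{\cA_n}(\rho)$. As in \cite[Section 5]{BHO}, we test the
definition of a Kud\={o}-limit on $\phi = \rho - t$. Since $2u_+ = |u| + u$, we have
\[
2\alpha_f(t) = \|\bE_\cA(\rho - t)\|_1 + 1 - t \qand
2\alpha_{f_n}(t) = \|\bE_{\cA_n}(\rho - t)\|_1 + 1 - t.
\]
So if $\cA$ is a lower (upper) Kud\={o}-limit of $(\cA_n)$, then $f$ is a lower (upper) limit of
$(f_n)$. By Theorem \ref{thm_main}, it only remains to verify \eqref{tail} when $\Phi(\rho)$ is
integrable. This is the usual argument for the uniform integrability of conditional expectations.
The set $\{f_n > R\}$ belongs to $\cA_n$, so the conditional Jensen inequality gives
\[
\int_{\{f_n > R\}} \Phi(f_n) \, d\xi \leq \int_{\{f_n > R\}} \Phi(\rho) \, d\xi.
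\]
As $\xi(\{f_n > R\}) \leq 1/R$, the right hand side tends to zero as $R \ra \infty$, uniformly
in $n$. \qed

\subsection{Proof of Corollary \ref{cor_kudo}}

If $\Ent_\xi^\Phi(\rho) < \infty$, apply Theorem \ref{thm_kudo} to $\cA^-$ and $\cA^+$. Suppose
instead that $\Ent_\xi^\Phi(\rho) = \infty$. Put $B_n = \{\rho > n\}$, and let $\cA_n$ be generated
by the measurable subsets of $B_n$. For every $\phi \in L^1(X,\xi)$,
\[
\|\bE_{\cA_n}(\phi)\|_1 = \int_{B_n} |\phi| \, d\xi
+ \Big| \int_{X \setminus B_n} \phi \, d\xi \Big| \ra \Big| \int_X \phi \, d\xi \Big|.
\]
Hence $\cA^+$ is the trivial $\sigma$-algebra, and $H_\rho^\Phi(\cA^+) = 0$. On the other hand,
$\bE_{\cA_n}(\rho) = \rho$ on $B_n$ and $\Phi$ is bounded on $[0,n]$, so
$H_\rho^\Phi(\cA_n) \geq \int_{B_n} \Phi(\rho) \, d\xi = \infty$ for all $n$. Thus $H_\rho^\Phi$ is
not Kud\={o}-continuous. \qed

\end{document}
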